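\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\Ch}{\mathrm{Ch}_{\mathbf d}}
\newcommand{\Aug}{\mathrm{Aug}_{\mathbf d}}
\newcommand{\LL}{\mathcal L}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Br}{\mathrm{Br}}

\title{Augmentation varieties for torus links in all colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the results of Hock and Shadrin on the augmentation curves of torus knots to all torus links, colored by partitions with any prescribed numbers of rows. For generic $Q$, the classical limit of the full ideal of recursions of the colored HOMFLY-PT polynomials is equal to the augmentation variety of the corresponding rank. Its irreducible components are classified by the roots of a star-shaped Kac--Moody algebra, and topological recursion produces an all-order WKB solution on each of them. In rank one this proves the conjecture of Aganagic, Ekholm, Ng, and Vafa for all torus links. For a torus knot, the order of the shortest recursion is the rational Catalan number.
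\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The colored HOMFLY-PT polynomials of a link satisfy linear $q$-difference equations in the lengths of the rows of the colors~\cite{GLL}. For one-row colors, it is conjectured in~\cite{AV} for knots and in~\cite{AENV} for links that at $q=1$ these equations cut out the augmentation variety of knot contact homology.

Hock and Shadrin~\cite{HS} treat torus knots. Starting from~\cite{BEM,DPSS}, they construct the spectral curve of the HOMFLY-PT polynomials, identify it with the augmentation curve, and prove the topological recursion on it that was proposed in~\cite{GJKS}. They also quantize this curve by one difference operator with rational coefficients. For links, the conjecture has been tested on examples~\cite{AENV,AMMM,EN}. Webster and Zaimi~\cite{WZ}, following~\cite{GKS}, obtain the abelianized degree zero knot contact homology of any link as the classical limit of a skein-theoretic difference module. They leave the comparison with the actual recursions as a conjecture.

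Here we allow any torus link and any numbers of rows, and we consider all recursions at once. The resulting variety is in general reducible, and the curve of~\cite{HS} accounts directly for only one of its components. We first set up the notation needed to describe the others.

\subsection{Colored HOMFLY-PT polynomials of torus links}

Fix coprime $r,s\geq1$ and $c\geq1$. Up to mirror image, every torus link is of the form $T(cr,cs)$, the closure of the braid $(\sigma_1\cdots\sigma_{cr-1})^{cs}$. It consists of $c$ parallel copies of the knot $T(r,s)$ with framing $rs$. We put $q=e^\hbar$. We take $Q^{1/2}$ to be a transcendental complex number, which is equivalent to treating it as a variable.

Fix positive integers $\mathbf d=(d_1,\dots,d_c)$ with sum $d$. Split $I=\{1,\dots,d\}$ into consecutive intervals $I_1,\dots,I_c$ of these lengths, and write $i\sim i'$ if $i$ and $i'$ lie in the same interval. Let $X_i=w_i^s$, and let $\xi$ be a primitive $s$-th root of unity. By the Rosso--Jones formula, the Ooguri--Vafa partition function $Z(p)$ of $T(r,s)$, normalized as in~\cite[Section~1]{HS} and evaluated at $p_k=\sum_iX_i^k$, equals
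\begin{equation}\label{eq:Z}
Z(X)=\sum_\lambda q^{\frac rs\mathrm{ct}(\lambda)}\,s_\lambda(p^*)\,
s_\lambda\big(\{\xi^aw_i\}_{0\leq a<s,\,i\in I}\big),
\qquad p_k^*=\frac{Q^{-k/2}-Q^{k/2}}{q^{k/2}-q^{-k/2}}.
\end{equation}
Here $\mathrm{ct}(\lambda)$ is the sum of the contents of the boxes. The partition function of the link is $Z(p^{(1)}+\dots+p^{(c)})$, and its Schur coefficients $H_{\lambda^1,\dots,\lambda^c}$ are the colored HOMFLY-PT polynomials of $T(cr,cs)$ in this framing and normalization. Those for which each $\lambda^j$ has at most $d_j$ rows are the coefficients of the \emph{wave function}
\begin{equation}\label{eq:Psi}
\Psi=Z(X)\prod_{i<i',\ i\sim i'}(X_i-X_{i'})
=\sum_{\lambda^1,\dots,\lambda^c}H_{\lambda^1,\dots,\lambda^c}
\prod_{j=1}^c\det\Big(X_i^{\lambda^j_k+d_j-k}\Big)_{i\in I_j,\,1\leq k\leq d_j}.
\end{equation}

Let $W$ be the algebra generated over $\C[[\hbar]]$ by the $X_i^{\pm1}$ and the shifts $Y_i^{\pm1}$, where $Y_i=\exp(\hbar X_i\partial_{X_i})$. The \emph{recursion ideal} is $\mathcal I=\{P\in W:P\Psi=0\}$. The \emph{characteristic variety} $\Ch\subset(\C^*)^{2d}$ is the common zero set of the Laurent polynomials $P|_{\hbar=0}$, $P\in\mathcal I$.

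\subsection{The curve of the torus knot}\label{sec:curve}

For $X=w^s\neq0$, let $t_1,\dots,t_{r+s}$ be the roots of
\begin{equation}\label{eq:t}
t^s-1=wt^r\big(Q^{-1/2}t^s-Q^{1/2}\big).
\end{equation}
A different choice of $w$ multiplies all of them by the same $s$-th root of unity. We use the following facts from~\cite[Section~2]{HS}. The numbers $z_a=wt_a^r$ are the solutions of
\begin{equation}\label{eq:z}
X=z^s\bigg(\frac{1-Q^{-1/2}z}{1-Q^{1/2}z}\bigg)^r,
\end{equation}
and $t_a$ is a rational function of $z_a$ and $w$. The $z_a$ are distinct unless $X$ lies in a two-element set $\Br\subset\C^*$. Their monodromy group is $S_{r+s}$, with transpositions at the points of $\Br$. For an $s$-element subset $S\subset\{1,\dots,r+s\}$ put $c_S=(-1)^{s-1}\prod_{a\in S}t_a$. Then
\[
F(X,Y)=X^{\Cat}\prod_{|S|=s}(Y-c_S),\qquad \Cat=\frac1{r+s}\binom{r+s}{s},
\]
is an irreducible polynomial of degree $\Cat$ in $X$. We denote by $C$ the smooth projective model of $F=0$.

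The monodromy group of the $t_a$ as functions of $w$ is normal in $S_{r+s}$ and contains a transposition, so it is $S_{r+s}$ as well.

\subsection{A root system}

Let $\epsilon_a$ and $e_i$ be the standard bases of $\Z^{r+s}$ and $\Z^I$. We write $|\cdot|$ for the sum of the coordinates of a vector, and $1_S$ for the indicator vector of a set $S$. On the lattice $\Gamma=\{(m,n)\in\Z^{r+s}\oplus\Z^I:|m|=s|n|\}$ consider the form
\[
\big((m,n),(m',n')\big)=m\cdot m'+n\cdot n'+\sum_{j=1}^c\Big(\sum_{i\in I_j}n_i\Big)\Big(\sum_{i\in I_j}n'_i\Big)-s|n||n'|.
\]
Put $\alpha_{S,i}=(1_S,e_i)$ for $|S|=s$, and $S_0=\{1,\dots,s\}$. Then
\begin{equation}\label{eq:form}
(\alpha_{S,i},\alpha_{S',i'})=|S\cap S'|-s+\delta_{i\sim i'},\qquad i\neq i'.
\end{equation}
The vectors
\begin{equation}\label{eq:simple}
(\epsilon_{a+1}-\epsilon_a,0)\ \ (1\leq a<r+s),\qquad
\alpha_{S_0,\min I_j}\ \ (1\leq j\leq c),\qquad
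(0,e_{i+1}-e_i)\ \ (i\sim i+1)
\end{equation}
form a basis of $\Gamma$. Their Gram matrix is the Cartan matrix of the star-shaped graph with central vertex $(\epsilon_{s+1}-\epsilon_s,0)$ and legs of lengths
\[
r-1,\quad s-1,\quad d_1,\ \dots,\ d_c.
\]
Let $\mathfrak g$ be the Kac--Moody algebra with the simple roots~\eqref{eq:simple}. A \emph{root} will always mean a real or imaginary root of $\mathfrak g$.

We call $|n|$ the \emph{degree} of $(m,n)$. The roots of degree zero are those of $\mathfrak{sl}_{r+s}\oplus\bigoplus_j\mathfrak{sl}_{d_j}$. A vector of degree one has square at least $2$, with equality only for the $\alpha_{S,i}$, and these are Weyl conjugate to simple roots. Since roots have square at most $2$, the $\alpha_{S,i}$ are exactly the roots of degree one. Their root vectors generate the part of $\mathfrak g$ of positive degree. In particular, a root of positive degree has all $n_i\geq0$.

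A \emph{root partition} $\pi$ is a partition of $I$ into blocks $B$, together with a root of the form $(m_B,1_B)$ for each block. Let $\LL_\pi\subset(\C^*)^{2d}$ be the set of points such that, for each block $B$,
\begin{equation}\label{eq:L}
X_i=X_B\ \text{ is independent of } i\in B,\qquad
Y_B:=\prod_{i\in B}Y_i=(-1)^{(s-1)|B|}\prod_{a=1}^{r+s}t_a^{\,m_{B,a}},
\end{equation}
for some numbering of the roots of~\eqref{eq:t} at $X=X_B$. Put $\LL=\bigcup_\pi\LL_\pi$. The partition into singletons gives $\{F=0\}^d$.

\subsection{Results of this paper}

Let $\Aug$ be the set of joint spectra of the peripheral elements in the representations of rank $\mathbf d$ of degree zero knot contact homology; the equations are given in Section~\ref{sec:aug}. For $\mathbf d=(1,\dots,1)$ it is the usual augmentation variety. Our main result is that for every torus link and every $\mathbf d$
\[
\Ch=\LL=\Aug .
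\]
The first equality is Theorem~\ref{thm:Ch} and the second is Theorem~\ref{thm:Aug}. For $c=d=1$ the second one recovers~\cite[Theorem~3.3]{HS}.

In Section~\ref{sec:true} we describe the components and prove $\Ch\subset\LL$. The roots appear because the poles of the branches of $\Psi$ are those of a product of vertex operators. We also show that the shortest recursion for the one-row colors of $T(r,s)$ has order $\Cat$ and classical limit $F$ (Theorem~\ref{thm:order}).

In Section~\ref{sec:aug} the same roots appear for a different reason. We convert the augmentation equations into a Deligne--Simpson problem, which was solved by Crawley-Boevey~\cite{CB}.

In Section~\ref{sec:TR} we show that topological recursion on the single curve $C$ gives a WKB solution of all the recursions on every component of the augmentation variety (Theorem~\ref{thm:TR}). This proves the remaining inclusion $\LL\subset\Ch$. The recursion on $C$ itself is taken from~\cite{HS}. We make no claim about other links or about special values of $Q$.

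\section{True variety for torus links}\label{sec:true}

\subsection{The variety and its components}

\begin{theorem}\label{thm:Ch}
We have $\Ch=\LL$. The irreducible components of this variety are the $\LL_\pi$, and they have dimension $d$. Two root partitions give the same component if and only if they have the same blocks and, for each block, the vectors $m_B$ differ by a permutation.
\end{theorem}

We begin with the statements about components. The curve of tuples $(w,t_1,\dots,t_{r+s})$ is irreducible, because the monodromy group is $S_{r+s}$. Over a product of copies of this curve, one for each block, the equations~\eqref{eq:L} define a bundle of connected tori of total dimension $d$. It maps finitely onto $\LL_\pi$. Hence $\LL_\pi$ is closed and irreducible of dimension $d$.

The blocks are determined by the generic point of $\LL_\pi$. Suppose that $\prod_a t_a^{k_a}=1$ identically, with $|k|=0$. Applying a transposition gives $(t_a/t_b)^{k_a-k_b}=1$. The function $t_a/t_b$ takes the value $1$ at some branch point without being identically $1$, so it is not constant. Thus all $k_a$ are equal and $k=0$. This proves the last assertion.

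We prove $\Ch\subset\LL$ in Section~\ref{sec:upper}, and the opposite inclusion in Section~\ref{sec:TR}.

\subsection{Roots and poles}

Let $B$ be a finite set. Consider translation invariant rational functions of $x_i$, $i\in B$, with poles only on the diagonals $x_i=x_{i'}$. Let $\mathcal D_B$ be the span of those which, for some decomposition $B=B'\sqcup B''$ into nonempty sets, have no pole with $i\in B'$ and $i'\in B''$. We call $f$ \emph{connected} if $f\notin\mathcal D_B$. For $|B|=1$ the function $1$ is connected.

Fix $b\in B$ and put $x_b=0$. For an ordering $\sigma=(i_1,\dots,i_k)$ of $B$ with $i_k=b$, let
\[
\rho_\sigma(f)=\Res_{x_{i_1}=0}\cdots\Res_{x_{i_{k-1}}=0}f .
\]
The next lemma is a standard fact about hyperplane arrangements, cf.~\cite{BV}.

\begin{lemma}\label{lem:res}
A function $f$ is connected if and only if $\rho_\sigma(gf)\neq0$ for some $\sigma$ and some polynomial $g$.
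\end{lemma}

\begin{proof}
Suppose that $f$ has no poles between $B'\ni b$ and $B''$. When the first residue in a variable from $B''$ is taken, that variable has no pole at $0$. Hence $\rho_\sigma$ vanishes on $\mathcal D_B$, and $\mathcal D_B$ is stable under multiplication by polynomials.

For the converse, number $B$ so that $b$ is last. By successive partial fraction decompositions, $f$ is a linear combination of products $\prod_{i\neq b}f_i$, where $f_i$ is a nonnegative power of $x_i$ or a negative power of some $x_i-x_{i'}$ with $i'>i$. Such a product lies in $\mathcal D_B$ unless its poles form a spanning tree of $B$. In that case it is obtained from the product with simple poles on the same tree by a differential operator with constant coefficients. The latter product is a linear combination of products along paths through all vertices that end at $b$. This follows by induction on $|B|$, reinserting a leaf $x$ into a path $x_1,x_2,\dots$ by means of
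\[
\frac1{x-x_l}=\frac1{x-x_1}+\sum_{i<l}\frac{x_{i+1}-x_i}{(x-x_i)(x-x_{i+1})}.
\]
So $f\equiv\sum_\sigma f_\sigma$ modulo $\mathcal D_B$, where $f_\sigma$ is a combination of monomials with strictly negative exponents in the variables $y_l=x_{i_l}-x_{i_{l+1}}$.

If $\sigma'\neq\sigma$, then $\rho_\sigma(gf_{\sigma'})=0$: at the last position where the orderings differ, the residue is taken in a variable with no pole at $0$. Also, $\rho_\sigma(gf_\sigma)$ is the coefficient of $\prod_ly_l^{-1}$ in $gf_\sigma$. Therefore the vanishing of all $\rho_\sigma(gf)$ forces all $f_\sigma$ to vanish.
\end{proof}

For $B\subset I$ and $s$-element subsets $S_i$, $i\in B$, put
\begin{equation}\label{eq:fB}
f_B=\prod_{i<i'\in B}(x_i-x_{i'})^{(\alpha_{S_i,i},\,\alpha_{S_{i'},i'})}.
\end{equation}

\begin{proposition}\label{prop:roots}
The vector $(m,1_B)$ is a root if and only if there are subsets $S_i$ with $\sum_{i\in B}1_{S_i}=m$ for which $f_B$ is connected.
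\end{proposition}

\begin{proof}
We use the vertex operator realization of $\mathfrak g$, due to Frenkel and Borcherds, see~\cite{Bor}. Embed $\Gamma$ in a nondegenerate even lattice and take its lattice vertex algebra~\cite[Chapter~5]{KacV}. For $\alpha\in\Gamma$ it has a vector $e^\alpha$, with vertex operator $E_\alpha(x)=\sum_nE_\alpha(n)x^{-n-1}$, and Heisenberg modes $\alpha(n)$. With $x_k=0$ and $|x_1|>\dots>|x_{k-1}|$, we have
\begin{equation}\label{eq:vertex}
E_{\alpha_1}(x_1)\cdots E_{\alpha_{k-1}}(x_{k-1})e^{\alpha_k}
=\pm\prod_{l<l'}(x_l-x_{l'})^{(\alpha_l,\alpha_{l'})}
\exp\Big(\sum_l\sum_{n>0}\frac{\alpha_l(-n)x_l^n}{n}\Big)e^{\alpha_1+\dots+\alpha_k}.
\end{equation}
Moreover $[\alpha(l),E_\beta(n)]=(\alpha,\beta)E_\beta(l+n)$, and the commutator of $E_\alpha(0)$ with the $n$-th mode of a vector $v$ is the $n$-th mode of $E_\alpha(0)v$. In particular, for $(\alpha,\alpha)=2$,
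\begin{equation}\label{eq:comm}
[E_\alpha(0),E_\beta(n)]=
\begin{cases}
0,&(\alpha,\beta)\geq0,\\
\pm E_{\alpha+\beta}(n),&(\alpha,\beta)=-1,\\
\pm\alpha(n),&\beta=-\alpha.
\end{cases}
\end{equation}
So, up to signs, the operators $E_{\pm\gamma}(0)$ for simple roots $\gamma$ satisfy the Chevalley--Serre relations. They define a representation of $[\mathfrak g,\mathfrak g]$ by~\cite[Theorem~9.11]{Kac}. It is faithful, because its kernel is a graded ideal that meets the Cartan subalgebra trivially.

Let $(m,1_B)$ be a root. Then some bracket $[E_{\alpha_1}(0),[\dots,E_{\alpha_k}(0)]]$, where the $\alpha_l$ are roots of degree one with sum $(m,1_B)$, is nonzero. These roots are of the form $\alpha_{S_i,i}$, $i\in B$. The bracket is the zero mode of $E_{\alpha_1}(0)\cdots E_{\alpha_{k-1}}(0)e^{\alpha_k}$, so this vector is nonzero. By~\eqref{eq:vertex} and Lemma~\ref{lem:res}, $f_B$ is connected.

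Conversely, let $\mathbb U$ be the smallest subspace that contains $e^\gamma$ and is stable under $E_\gamma(n)$, for all simple $\gamma$ and all $n\geq0$. It is also stable under the $\gamma(n)$ with $n\geq0$. Each $\alpha_{S,i}$ is obtained from a simple root by repeatedly adding a simple root whose product with the current root is $-1$. By~\eqref{eq:vertex} and~\eqref{eq:comm}, $\mathbb U$ therefore contains $e^{\alpha_{S,i}}$ and is stable under $E_{\alpha_{S,i}}(n)$ for $n\geq0$. If $f_B$ is connected, then Lemma~\ref{lem:res} and~\eqref{eq:vertex} show that $(m,1_B)$ is a weight of $\mathbb U$. It remains to prove that every weight $\beta$ of $\mathbb U$ is a root.

Apply~\eqref{eq:vertex} and Lemma~\ref{lem:res} to a sequence of simple roots. They show that $\beta$ has connected support in the Dynkin diagram, and that it is not a proper multiple of a simple root. Suppose that $\beta$ is not simple, and let $\gamma$ be a simple root. We claim that $\bigoplus_l\mathbb U_{\beta+l\gamma}$ is stable under $E_{-\gamma}(0)$. Apply this operator to a spanning vector $E_{\gamma_1}(n_1)\cdots E_{\gamma_{k-1}}(n_{k-1})e^{\gamma_k}$, where necessarily $k\geq2$, and commute it to the right. The commutators are multiples of $\gamma(n_l)$, which preserve $\mathbb U$. The final term vanishes unless $\gamma_k=\gamma$. In that case it ends with
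\[
E_{\gamma_{k-1}}(n_{k-1})\,\gamma(-1)e^0=-(\gamma,\gamma_{k-1})\,\delta_{n_{k-1},0}\,e^{\gamma_{k-1}}\in\mathbb U .
\]
This proves the claim.

The operators $E_{\pm\gamma}(0)$ preserve the conformal weight, which on $\mathbb U_{\beta+l\gamma}$ is at least $\frac12(\beta+l\gamma,\beta+l\gamma)$. So they are locally nilpotent, and $\bigoplus_l\mathbb U_{\beta+l\gamma}$ is an integrable $\mathfrak{sl}_2$-module. Hence $\beta-(\beta,\gamma)\gamma$ is a weight of $\mathbb U$. If $(\beta,\gamma)>0$ for some $\gamma$, then $\beta$ is a root by induction on the height. Otherwise $\beta$ has connected support and nonpositive products with all simple roots, so it is an imaginary root by~\cite[Theorem~5.4]{Kac}.
\end{proof}

For one-row colors the classification is elementary.

\begin{corollary}\label{cor:onerow}
Let all $d_j=1$ and $|B|=k\geq2$. Up to permutation, the vectors $m$ for which $(m,1_B)$ is a root are the partitions of $ks$ into at most $r+s$ parts of size at most $k$, other than the rectangle $(k^s)$.
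\end{corollary}

\begin{proof}
Partitions of $ks$ in this box are exactly the sums of $k$ vectors $1_{S_i}$. Indeed, list each symbol $a$ consecutively $m_a$ times, and deal the list cyclically into $k$ sets.

The exponents in~\eqref{eq:fB} are now $-|S_i\setminus S_{i'}|$. For the rectangle all $S_i$ are equal, and $f_B=1$ is not connected. Otherwise the pairs with $S_i\neq S_{i'}$ form a connected graph, so some polynomial multiple of $f_B$ is the product of simple poles along a spanning tree. This product has $\rho_\sigma=\pm1$ if each vertex precedes its parent in $\sigma$.
\end{proof}

\begin{remark}
A partition of the set of link components can thus carry several components of the variety. For instance, $T(4,6)$ has three components in rank one. For the trefoil with $d=2,3,4,5$ rows, $\mathfrak g$ is of type $E_6,E_7,E_8,E_8^{(1)}$. For two rows there is exactly one component besides $\{F=0\}^2$. For five rows one of the components comes from an imaginary root.
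\end{remark}

\subsection{A difference module}\label{sec:module}

We extend to several variables the determinant and exterior power construction in the proof of~\cite[Theorem~2.6]{HS}. Let $h_n=s_{(n)}(p^*)$, and let $\tau$ be the shift $w\mapsto q^{1/s}w$. The recurrence $(q^n-1)h_n=q^{1/2}(Q^{-1/2}q^{n-1}-Q^{1/2})h_{n-1}$ gives the equation of~\cite[Section~10]{DPSS}:
\begin{equation}\label{eq:phi}
(\tau^s-1)\phi=q^{1/2}w\,\tau^r(Q^{-1/2}\tau^s-Q^{1/2})\phi,
\qquad \phi(w)=\sum_{n\geq0}q^{\frac rs\binom n2}h_nw^n .
\end{equation}
In~\eqref{eq:Z}, write the first Schur function by the Jacobi--Trudi formula and the second one as a ratio of alternants. Since $\mathrm{ct}(\lambda)=\sum_l\big[\binom{\lambda_l-l+1}2-\binom{1-l}2\big]$ and $\binom{n-l}2-\binom{-l}2=\binom n2-nl$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:det}
Z(X)=\frac{\det\big((\xi^aw_i)^{-l}\,\phi(q^{-rl/s}\xi^aw_i)\big)}{\det\big((\xi^aw_i)^{-l}\big)}.
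\end{equation}
The rows are indexed by the pairs $(i,a)$ and the columns by $0\leq l<ds$. Up to a nonzero constant and a monomial in the $w_i$, the denominator is $\prod_{i<i'}(X_i-X_{i'})^s$.

Let $\mathcal E$ be the $\C[[\hbar]][w^{\pm1}]$-module with generators $g_k$, $k\in\Z$, and relations
\begin{equation}\label{eq:E}
g_{k+s}-g_k=q^{\frac12+\frac ks}w\big(Q^{-1/2}g_{k+r+s}-Q^{1/2}g_{k+r}\big).
\end{equation}
It is free on $g_0,\dots,g_{r+s-1}$, and $\tau$ acts on it semilinearly by $g_k\mapsto g_{k+1}$. Choose $r'$ with $rr'\equiv1\pmod s$. By~\eqref{eq:phi}, the formula $\varepsilon_a(g_k)=\xi^{r'ak}\phi(q^{k/s}\xi^aw)$ defines linear maps on $\mathcal E$ with $\varepsilon_a\tau=\xi^{r'a}\tau\varepsilon_a$. So $\varepsilon=\varepsilon_0\wedge\dots\wedge\varepsilon_{s-1}$ intertwines the operator $Y=(-1)^{s-1}\wedge^s\tau$ on $\wedge^s\mathcal E$ with the shift $X\mapsto qX$.

Let $\mathcal O=\C[[\hbar]][w_1^{\pm1},\dots,w_d^{\pm1}]$, and let $\mathcal E_i$ be the copy of $\mathcal E$ in the variable $w_i$, with scalars extended to $\mathcal O$. The module $\mathcal N=\bigotimes_i\wedge^s\mathcal E_i$ is a summand of $\wedge^{ds}\bigoplus_i\mathcal E_i$. Let $\Theta\in\mathcal N$ be the component of
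\[
\bigwedge_{l=0}^{ds-1}\big(w_1^{-l}g_{-rl},\dots,w_d^{-l}g_{-rl}\big).
\]
Then $\varepsilon^{\otimes d}(\Theta)$ is the numerator of~\eqref{eq:det}. Let $\mathcal N'$ be obtained from $\mathcal N$ by inverting all $X_i-q^kX_{i'}$ with $i\neq i'$ and $k\in\Z$. We conclude that $\Psi=\varepsilon^{\otimes d}(\Psi^\circ)$, where
\begin{equation}\label{eq:Psicirc}
\Psi^\circ=(\text{a unit of }\mathcal O)\cdot\prod_{i<i'}(X_i-X_{i'})^{\delta_{i\sim i'}-s}\cdot\Theta\ \in\ \mathcal N'.
\end{equation}

\subsection{The upper bound}\label{sec:upper}

Fix $X^0\in(\C^*)^d$, and partition $I$ into blocks according to which coordinates $X_i^0$ are equal. Let $\mathbb T\subset(\C^*)^d$ be the torus given by $Y_B=1$ for all blocks $B$. We estimate the fiber of $\Ch$ over $X^0$.

Choose $s$-th roots $w_i^0$ of the $X_i^0$, equal within each block, and put $w_i=w_i^0e^{x_i/s}$. The completion $\widehat{\mathcal O}=\C[[x_1,\dots,x_d,\hbar]]$ is flat over $\mathcal O$, and $Y_i$ acts on it by $x_i\mapsto x_i+\hbar$. The algebra $\widehat W=\widehat{\mathcal O}\langle Y_1^{\pm1},\dots,Y_d^{\pm1}\rangle$ is Noetherian. For an element $v$ of a $\widehat W$-module without $\hbar$-torsion, let $\Sigma(v)\subset(\C^*)^d$ be the common zero set of the $P|_{x=\hbar=0}$ with $Pv=0$.

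The annihilator of $\Psi$ in $\mathcal O\langle Y^{\pm1}\rangle$ is generated by $\mathcal I$, as one sees by sorting the exponents of the $w_i$ modulo $s$. It contains the annihilator of $\Psi^\circ$. By flatness, the fiber of $\Ch$ over $X^0$ is therefore contained in $\Sigma(\Psi^\circ)$, where $\Psi^\circ$ is viewed in $\widehat{\mathcal O}\otimes\mathcal N'$.

\begin{lemma}\label{lem:sum}
If $v\in\widehat Wv_1+\dots+\widehat Wv_k$, then $\Sigma(v)\subset\bigcup_l\Sigma(v_l)$.
\end{lemma}

\begin{proof}
Let $M=\sum_l\widehat Wv_l$ and $M'=\widehat Wv$. The set $\Sigma(v)$ is the fiber at $x=0$ of the support of $M'/\hbar M'$. The corresponding fiber for $M$ is contained in $\bigcup_l\Sigma(v_l)$. The $\hbar$-torsion of $M/M'$ is finitely generated, so $M'\cap\hbar^nM\subset\hbar M'$ for large $n$. Hence $M'/\hbar M'$ is a subquotient of $M/\hbar^nM$, which is filtered by copies of $M/\hbar M$.
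\end{proof}

\begin{lemma}\label{lem:local}
The set $\Sigma(\Psi^\circ)$ is contained in finitely many cosets of $\mathbb T$. If no $X_i^0$ lies in $\Br$, then every coset of $\mathbb T$ contained in $\Sigma(\Psi^\circ)$ lies in the fiber of $\LL$ over $X^0$.
\end{lemma}

\begin{proof}
The differences $X_i-X_{i'}$ between different blocks are units of $\widehat{\mathcal O}$. So each $Y_B$ preserves the finitely generated $\widehat{\mathcal O}$-module $\prod_{i<i'}(X_i-X_{i'})^{-s}\,\widehat{\mathcal O}\otimes\mathcal N$, which contains $\Psi^\circ$. Hence a monic polynomial in $Y_B$ with coefficients in $\widehat{\mathcal O}$ annihilates $\Psi^\circ$. This proves the first assertion.

Now let no $X_i^0$ lie in $\Br$. For each block, the roots of~\eqref{eq:t} are power series $t_a(x)$ with distinct constant terms. There are series $\mathbf t_a=t_a+O(\hbar)$ in $\C[[x,\hbar]]$ for which
\[
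\eta_a(g_0)=1,\qquad \eta_a(g_{k+1})(x)=\mathbf t_a(x)\,\eta_a(g_k)(x+\hbar)
\]
is compatible with~\eqref{eq:E}. Indeed, it is enough to impose the relation with $k=0$. At each order in $\hbar$ it determines the next coefficient of $\mathbf t_a$, since $t_a$ is a simple root of~\eqref{eq:t}. As $\eta_a(g_k)=t_a^k+O(\hbar)$, the $\eta_a$ form a basis of the linear functionals on the completion of $\mathcal E$.

Their exterior products split $\widehat{\mathcal O}\otimes\mathcal N'$ into summands of rank one, indexed by the tuples $\mathbf S=(S_i)_{i\in I}$. On the summand $\mathbf S$, the operator $Y_i$ is the shift of $x_i$ followed by multiplication by $c_{S_i}+O(\hbar)$. The component of $\Theta$ in it is
\[
\Theta_{\mathbf S}=\det\big(w_i^{-l}\,\eta_a(g_{-rl})(x_i)\big),\qquad
\text{with rows } (i,a),\ a\in S_i,\ \text{ and columns } 0\leq l<ds .
\]
If $i$ and $i'$ are in the same block and $a\in S_i\cap S_{i'}$, then the rows $(i,a)$ and $(i',a)$ agree at $x_i=x_{i'}$. So $\Theta_{\mathbf S}$ is divisible by $(x_i-x_{i'})^{|S_i\cap S_{i'}|}$. At $\hbar=0$ it is the Vandermonde determinant of the $z_a(x_i)^{-1}$. By~\eqref{eq:z}, the values $z_a(0)$ are distinct for distinct pairs (block, $a$), and $z_a'(0)\neq0$. Hence the quotient of $\Theta_{\mathbf S}$ by all these factors is a unit. By~\eqref{eq:form} and~\eqref{eq:Psicirc}, the component of $\Psi^\circ$ is a unit times $f_{\mathbf S}=\prod_Bf_B$.

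Lemma~\ref{lem:sum} gives $\Sigma(\Psi^\circ)\subset\bigcup_{\mathbf S}\Sigma(f_{\mathbf S})$, where $f_{\mathbf S}$ is taken in the summand $\mathbf S$. If a function $f$ in this summand is invariant under the simultaneous shift of the $x_i$, $i\in B'$, then
\[
\prod_{i\in B'}Y_i=\prod_{i\in B'}c_{S_i}(X_i^0)\qquad\text{on }\Sigma(f).
\]
So $\Sigma(f_{\mathbf S})$ lies in the coset of $\mathbb T$ given by~\eqref{eq:L} with $m_B=\sum_{i\in B}1_{S_i}$. If some $f_B$ is not connected, then $f_{\mathbf S}$ is a combination, with polynomial coefficients, of functions invariant under the shifts of the blocks of strictly finer partitions. In that case $\dim\Sigma(f_{\mathbf S})<\dim\mathbb T$ by Lemma~\ref{lem:sum}. A whole coset can therefore come only from a tuple $\mathbf S$ for which all $f_B$ are connected. By Proposition~\ref{prop:roots} it lies in $\LL$.
\end{proof}

\begin{proof}[Proof that $\Ch\subset\LL$]
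Gabber's theorem~\cite{Gab} says that for a finitely generated $W$-module $M$ without $\hbar$-torsion, the support of $M/\hbar M$ is coisotropic. Applied to $W\Psi$, it shows that every component of $\Ch$ has dimension at least $d$.

Take a component, and suppose that the $X_i$ form $k$ blocks at its generic point. By Lemma~\ref{lem:local}, its generic fiber over the $X$-coordinates has dimension at most $d-k$. So it dominates the $k$-dimensional stratum with these blocks, and its fiber through a general point contains the whole coset of $\mathbb T$ through that point. At a general point no $X_i$ lies in $\Br$, so the point lies in $\LL$ by the same lemma. Since $\LL$ is closed, it contains the component.
\end{proof}

\subsection{Quantum curve of minimal order}

Let $c=d=1$. A recursion of order at most $k$ for the sequence $H_{(n)}$ is a nonzero element $\sum_{l=0}^kX^la_l(Y)$ of $\mathcal I$. We normalize it so that it does not vanish at $\hbar=0$.

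\begin{theorem}\label{thm:order}
The minimal order of a recursion for the one-row HOMFLY-PT polynomials of $T(r,s)$ is $\Cat$. At $\hbar=0$, a recursion of this order equals $F(X,Y)$ times a nonzero Laurent polynomial in $Y$.
\end{theorem}

\begin{remark}
This proves for all torus knots the conjecture of~\cite{AV} in its formulation through the minimal recursion, cf.~\cite[Conjecture~5.16]{Ng}. The operator of~\cite[Theorem~2.6]{HS} has rational coefficients in $X$, and clearing their denominators can raise the order and add factors to the classical limit.
\end{remark}

\begin{proof}
By Theorem~\ref{thm:Ch}, the classical limit of any recursion is divisible by $F$, which has degree $\Cat$ in $X$. So it suffices to find a recursion of order at most $\Cat$.

Let $K=\C((\hbar))$. Let $\mathcal E_0$ and $\mathcal E_\infty$ be the spans of $g_0,\dots,g_{r+s-1}$ over $K[[w]]$ and $K[w^{-1}]$, respectively. By~\eqref{eq:E} with $k=0$, we have $\tau\mathcal E_\infty\subset\mathcal E_\infty$, and $\mathcal E_0\subset\tau\mathcal E_0$ has codimension one over $K$. Hence $\wedge^s\mathcal E_0\subset Y(\wedge^s\mathcal E_0)$ has codimension $\binom{r+s-1}{s-1}=s\,\Cat$.

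The $(s\,\Cat+1)(N+1)$ elements $w^lY^n\Psi^\circ$, with $0\leq l\leq s\,\Cat$ and $0\leq n\leq N$, lie in
\[
w^{k_0}(\wedge^s\mathcal E_\infty)\ \cap\ w^{-k_0}\,Y^N(\wedge^s\mathcal E_0)
\]
for some $k_0$ independent of $N$. This space has dimension at most $s\,\Cat\cdot N+O(1)$, so for large $N$ these elements are linearly dependent. Apply $\varepsilon$, and keep one class of $l$ modulo $s$ that occurs in the relation. After division by a power of $w$, this is a recursion of order at most $\Cat$.
\end{proof}

\section{Augmentation variety}\label{sec:aug}

We use the degree zero relations of the fully noncommutative knot contact homology \cite{EENS}, \cite[Appendix]{Ng}, written for our braid. The components of the link correspond to the residues modulo $c$ of the strands $1,\dots,cr$.

Take spaces $V_j=\C^{d_j}$ with commuting invertible operators $\mathsf X_j,\mathsf Y_j$. Put
\[
\mu_j=Q\,\mathsf Y_j^{-1},\qquad \ell_j=Q^{r-s/2}\,\mathsf X_j\mathsf Y_j^s .
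\]
These are the coordinates of~\cite[Section~3]{HS}: $\mu_j$ is the meridian, and $\ell_j$ is the longitude multiplied by a monomial in $\mu_j$ and $Q$. Let $V_0=V_1\oplus\dots\oplus V_c$ and $V=V_0^{\oplus r}$, so that $V$ has one block for each strand. Put $\mu=\bigoplus_j\mu_j$, $\ell=\bigoplus_j\ell_j$, and $\Lambda=\operatorname{diag}(\ell,1,\dots,1)$.

The Reeb chords are the off-diagonal blocks of two operators on $V$. The first, $U$, is block upper unitriangular. The second, $D$, is block lower triangular, with the meridians on the diagonal. Separating the first strand from the others, write
\[
U=\begin{pmatrix}1&b\\0&U'\end{pmatrix},\quad
D=\begin{pmatrix}\mu_1&0\\a\mu_1&D'\end{pmatrix},\qquad
\Phi_1^L=\begin{pmatrix}-a&1\\1&0\end{pmatrix},\quad
\Phi_1^R=\begin{pmatrix}-b&1\\1&0\end{pmatrix}.
\]
The braid $\sigma_1\cdots\sigma_{cr-1}$ moves the first strand to the end, and replaces $(U,D)$ by
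\begin{equation}\label{eq:move}
\Phi_1^LU\Phi_1^R=\begin{pmatrix}U'&-a\\0&1\end{pmatrix},\qquad
\Phi_1^LD\Phi_1^R=\begin{pmatrix}D'&0\\-\mu_1b&\mu_1\end{pmatrix}.
\end{equation}
The new pair defines $\Phi_2^L,\Phi_2^R$ in the same way, and so on. Put $\Phi^L=\Phi^L_{cs}\cdots\Phi^L_1$ and $\Phi^R=\Phi^R_1\cdots\Phi^R_{cs}$. An \emph{augmentation of rank $\mathbf d$} is a solution of
\begin{equation}\label{eq:aug}
\widehat A=\Lambda\Phi^LA,\qquad A\Lambda=\widehat A\Phi^R,
\qquad\text{where}\quad A=U-D,\quad \widehat A=QU-D .
\end{equation}
Let $\Aug\subset(\C^*)^{2d}$ be the set of points such that, for some augmentation and all $j$, the pairs $(X_i,Y_i)_{i\in I_j}$ are the joint eigenvalues of $(\mathsf X_j,\mathsf Y_j)$, with multiplicities.

\begin{theorem}\label{thm:Aug}
We have $\Aug=\LL$. In particular, $\Aug$ is closed and of pure dimension $d$.
\end{theorem}

\begin{remark}
For $\mathbf d=(1,\dots,1)$, Theorems~\ref{thm:Ch} and~\ref{thm:Aug} prove the equality conjectured in~\cite{AENV} for all torus links. Corollary~\ref{cor:onerow} lists the components.
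\end{remark}

\subsection{Proof of Theorem~\ref{thm:Aug}}

We rewrite the equations twice, and then prove the two inclusions.

\subsubsection{Reflections}

The relation between augmentations and products of reflections is familiar at $Q=1$ from~\cite{Cor,BEY}. We need the classical Killing--Coxeter identity. Let $u=(u_1,\dots,u_k)$ be a row and $v=(v_1,\dots,v_k)^{\mathsf T}$ a column of linear maps, and let $U_0$ be the identity plus the strictly upper block triangular part of $vu$. Expanding both sides gives
\begin{equation}\label{eq:Cox}
(1-u_1v_1)\cdots(1-u_kv_k)=1-uU_0^{-1}v .
\end{equation}

Let $P_k$ be the projector of $V$ onto the $k$-th strand, and put $R_k=1-P_kA$, with $k$ taken modulo $cr$. By~\eqref{eq:Cox}, $R_1\cdots R_{cr}=U^{-1}D$. With $J_1=\big(\begin{smallmatrix}0&\mu_1^{-1}\\1&0\end{smallmatrix}\big)$, direct multiplication and~\eqref{eq:move} give $\Phi_1^R=R_1J_1$ and $\Phi_1^LA\Phi_1^R=J_1^{-1}AJ_1$. Iterating, we get
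\[
\Phi^R=R_1\cdots R_{cs}J^s,\qquad \Phi^LA\Phi^R=J^{-s}AJ^s .
\]
Here $J$ maps each copy of $V_0$ identically to the next one, and maps the last copy to the first by $\mu^{-1}$. Put $g=J^s\Lambda^{-1}$. Multiplying the first equation in~\eqref{eq:aug} by $\Phi^R$, we see that~\eqref{eq:aug} is equivalent to
\begin{equation}\label{eq:aug2}
gA=Ag,\qquad A=\widehat A\,R_1\cdots R_{cs}\,g .
\end{equation}

On each copy of $V_0$ we have $g^r=\mu^{-s}\ell^{-1}=Q^{-r-s/2}\bigoplus_j\mathsf X_j^{-1}$. This operator commutes with $A$. So the eigenspaces of the $\mathsf X_j$ for a fixed eigenvalue are preserved by all the blocks of $U$, $D$, and $\Lambda$, and both they and the quotients by them carry augmentations. Direct sums of augmentations are augmentations as well. It is therefore enough to prove the following, for all ranks:
\begin{itemize}
\item[(I)] if all $\mathsf X_j$ are equal to one scalar $X$, then the spectrum of the augmentation lies in $\LL$;
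\item[(II)] if $\pi$ has a single block, then every point of $\LL_\pi$ is the spectrum of an augmentation.
\end{itemize}
Here some $d_j$ may be zero. This causes no difficulty, and by Proposition~\ref{prop:roots} the property of $(m,1_B)$ being a root is unchanged when $I$ is replaced by a subset containing $B$.

\subsubsection{Matrix polynomials}

From now on $\mathsf X_j=X=w^s$. This step is a block version of the companion matrix computation in~\cite[Section~3]{HS}.

Choose $\zeta$ with $\zeta^r=Q^{1/2}w$, and put $\kappa=Q^{-1}\zeta^{-s}$, so that $g^r=\kappa^r$. Let $h$ be the power of $g/\kappa$ with $h^r=1$ and $h^s=g/\kappa$. It maps the $k$-th strand to the $(k+c)$-th one and commutes with the meridians. We identify the copies of $V_0$ by means of $h$. The first equation in~\eqref{eq:aug2} then says that $A$ is block circulant, with first row
\[
(U_0-D_0,\ A_1,\ \dots,\ A_{r-1}).
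\]
Here $U_0$ and $D_0$ are the corners of $U$ and $D$ on the first copy of $V_0$, and the $A_l$ are arbitrary endomorphisms of $V_0$.

Let $T=R_1\cdots R_ch$. Since $hR_kh^{-1}=R_{k+c}$, we have $T^r=U^{-1}D$ and $\kappa T^s=R_1\cdots R_{cs}g$. So the second equation in~\eqref{eq:aug2} becomes
\[
\Pi(T)=0,\qquad \Pi(t)=1-t^r-\kappa t^s(Q-t^r).
\]
By~\eqref{eq:t}, the roots of $\Pi$ are $\theta_a=\zeta t_a$. By~\eqref{eq:Cox}, $T$ is the block companion matrix of
\[
L(t)=U_0^{-1}\big(U_0t^r+A_1t^{r-1}+\dots+A_{r-1}t-D_0\big).
\]
The cokernels of $t-T$ and $L(t)$ over $\C[t]$ are thus isomorphic. Hence $\Pi(T)=0$ if and only if $\Pi L^{-1}$ is a polynomial.

Put $p_+=\prod_{a>s}(t-\theta_a)$, $p_-=\prod_{a\leq s}(t-\theta_a)$, and $c_0=c_{S_0}$. Since $\prod_a\theta_a=(-1)^{r+s}/\kappa$, we have $p_+(0)=-Q/c_0$. In terms of $G=L/p_+$ we have proved the following.

\begin{lemma}\label{lem:G}
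Augmentations with $\mathsf X_j=X$ correspond to rational functions $G(t)$ with values in $\operatorname{End}V_0$ such that
\begin{enumerate}
\item $G(\infty)=1$, and $p_+G$ and $p_-G^{-1}$ are polynomials;
\item $G(0)=U_0^{-1}D_1$, where $U_0$ is block upper unitriangular and $D_1$ is block lower triangular with diagonal blocks $c_0\mathsf Y_j^{-1}$.
\end{enumerate}
\end{lemma}

\subsubsection{A Deligne--Simpson problem}

\begin{lemma}\label{lem:DS}
Given invertible operators $\mathsf Y_j$, a function $G$ as in Lemma~\ref{lem:G} exists if and only if there are a finite-dimensional space $E$, operators $M_\pm$ on $E$, and maps $u_j\colon V_j\to E$, $v_j\colon E\to V_j$ such that, with $N_j=1-u_jv_j$,
\begin{equation}\label{eq:DS}
M_+N_1\cdots N_cM_-^{-1}=1,\qquad p_\pm(M_\pm)=0,\qquad 1-v_ju_j=c_0\mathsf Y_j^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We use minimal realizations, see~\cite{BGK}. Any rational $G$ with $G(\infty)=1$ can be written as
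\begin{equation}\label{eq:real}
G=1+v'(t-M_+)^{-1}u',\qquad\text{and then}\qquad
G^{-1}=1-v'(t-M_-)^{-1}u',\quad M_-=M_+-u'v'.
\end{equation}
One can arrange that the images of the $M_+^ku'$ span $E$ and that the kernels of the $v'M_+^k$ intersect in zero. The same then holds for $M_-$. Condition~(1) says that $v'M_\pm^kp_\pm(M_\pm)u'=0$ for all $k\geq0$. So $p_\pm(M_\pm)=0$, and in particular the $M_\pm$ are invertible.

Put $u=M_+^{-1}u'$ and $v=U_0v'$. Since $G(0)=1-v'u$, condition~(2) gives $vu=U_0-D_1$. By~\eqref{eq:Cox}, $N_1\cdots N_c=1-uv'=M_+^{-1}M_-$.

Conversely, given~\eqref{eq:DS}, define $U_0$ and $D_1$ by $vu=U_0-D_1$. Define $G$ by~\eqref{eq:real} with $u'=M_+u$ and $v'=U_0^{-1}v$. The same identities give (1) and (2), and minimality is not needed for this.
\end{proof}

We recall the result of Crawley-Boevey~\cite[Theorem~1.3 and Sections~1--2]{CB}. Take conjugacy classes in $\mathrm{GL}(E)$. For the $k$-th class, with representative $M_k$, choose a list of nonzero numbers $\xi_{k1},\xi_{k2},\dots$ such that $\prod_l(M_k-\xi_{kl})=0$. Form the star-shaped graph whose $k$-th leg has one vertex fewer than the $k$-th list has entries. The \emph{dimension vector} $\alpha$ has $\dim E$ at the center and the ranks of the partial products $(M_k-\xi_{k1})\cdots(M_k-\xi_{kl})$ along the $k$-th leg. For any vector $\beta$, the \emph{multiplicity} of $\xi_{kl}$ is the $l$-th successive difference of the coordinates of $\beta$ along this leg, starting from the center and ending with $0$. Let $\chi(\beta)$ be the product of all the $\xi_{kl}$ raised to their multiplicities. The theorem states:
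\begin{quote}
There are matrices in the closures of the given classes with product $1$ if and only if $\alpha$ is a sum of positive roots $\beta$ with $\chi(\beta)=1$.
\end{quote}
Moreover, a positive root with nonzero central coordinate has nonnegative multiplicities. A vector with nonnegative multiplicities is the dimension vector of some classes, provided that equal entries of each list have nonincreasing multiplicities.

For $M_+$, $M_-^{-1}$, and $N_j$ we use the lists
\[
(\theta_{s+1},\dots,\theta_{r+s}),\qquad
(\theta_s^{-1},\dots,\theta_1^{-1}),\qquad
\big(1,\ (c_0/Y_i)_{i\in I_j}\big),
\]
where the $Y_i$, $i\in I_j$, are the eigenvalues of $\mathsf Y_j$. The last list is allowed because $(N_j-1)f(N_j)=-u_jf(1-v_ju_j)v_j$ for every polynomial $f$. The resulting graph is the Dynkin diagram of $\mathfrak g$.

Expand $\beta=(m,n)$ in the basis~\eqref{eq:simple}. Its central coordinate is $\beta_0=\sum_{a>s}m_a$. The multiplicity of $\theta_a$ is $m_a$ for $a>s$, and that of $\theta_a^{-1}$ is $|n|-m_a$ for $a\leq s$. The multiplicity of $c_0/Y_i$ is $n_i$, and that of the entry $1$ in the list of $N_j$ is $\beta_0-\sum_{i\in I_j}n_i$. Therefore
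\begin{equation}\label{eq:chi}
\chi(m,n)=(-1)^{(s-1)|n|}\prod_at_a^{m_a}\prod_iY_i^{-n_i}.
\end{equation}
So $\chi(m_B,1_B)=1$ is exactly the equation for $Y_B$ in~\eqref{eq:L}.

\subsubsection{Proof of (I)}

An augmentation gives a solution of~\eqref{eq:DS}. Its dimension vector $(m,n)$ is the sum of a collection of positive roots with $\chi=1$; the collection is empty if $E=0$. We modify the collection so that its total $n$ becomes $1_I$.

Divide $I$ into classes, putting $i$ and $i'$ together if $i\sim i'$ and $Y_i=Y_{i'}$. For a class in $I_j$ with $Y_i\neq c_0$, the sum of the $n_i$ is the algebraic multiplicity of $c_0/Y_i$ in $N_j$. This is the size of the class, because $u_jv_j$ and $v_ju_j$ have the same nonzero eigenvalues. Since $\sum_{i\in I_j}n_i=\operatorname{rank}(N_j-1)\leq d_j$, the sum over a class with $Y_i=c_0$ is at most its size. We make it equal to the size by adding copies of a root $\alpha_{S_0,i}$ with $i$ in that class; such a root has $\chi=1$.

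Next we discard the roots of degree zero. This does not change the sums over the classes, because $\chi(0,e_i-e_{i'})=1$ only if $Y_i=Y_{i'}$. All remaining roots have nonnegative $n$.

Suppose that the total has $n_i\geq2$. Then it has $n_{i'}=0$ for some $i'$ in the same class. Choose a root $\beta$ of the collection with positive $i$-th coordinate. Its product with the real root $(0,e_i-e_{i'})$ is positive, so $\beta-(0,e_i-e_{i'})$ is a root, and it again has $\chi=1$. We replace $\beta$ by it. After finitely many steps the total is $n=1_I$. The collection is then a root partition $\pi$, and by~\eqref{eq:chi} the spectrum lies in $\LL_\pi$.

\subsubsection{Proof of (II)}

Let $\beta=(m,1_I)$ be a root with $\chi(\beta)=1$ at the given point. If $\beta_0=0$, then $\beta$ is supported on one leg. So $d=1$, $\beta=\alpha_{S_0,1}$, and $Y_1=c_0$, and we take $E=0$ in Lemma~\ref{lem:DS}.

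Let $\beta_0>0$. The reflections in the vertices of a leg permute the multiplicities on that leg. We use them to put the multiplicities of equal entries in nonincreasing order, which preserves $\chi$. The resulting root is a dimension vector, so there are matrices in the closures of the corresponding classes with $M_+N_1\cdots N_cM_-^{-1}=1$. They satisfy $p_\pm(M_\pm)=0$ and
\[
\operatorname{rank}(N_j-1)\leq d_j,\qquad
\det(t-N_j)=(t-1)^{\beta_0-d_j}\prod_{i\in I_j}(t-c_0/Y_i).
\]
Factor $1-N_j=u_jv_j$ through $V_j$. Then $1-v_ju_j$ has the eigenvalues $c_0/Y_i$, $i\in I_j$. Lemmata~\ref{lem:G} and~\ref{lem:DS} give an augmentation with $\mathsf Y_j=c_0(1-v_ju_j)^{-1}$, which has the required spectrum. This completes the proof of Theorem~\ref{thm:Aug}.\qed

\section{Topological recursion}\label{sec:TR}

\subsection{Correlation differentials of torus links}

Let $\omega_n^{(g)}$ be the correlation differentials of $T(r,s)$. Let $o\in C$ be the point $X=0$, $Y=1$ on the sheet where $z_a\to0$ for all $a\in S$. We use the following results of~\cite[Section~4]{HS}. For $2g-2+n>0$, the $\omega_n^{(g)}$ are the expansions at $o$ of meromorphic differentials on $C^n$ with poles only over $\Br$. They are computed by the version of topological recursion in~\cite[Theorem~4.8]{HS}, starting from
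\[
\omega_1^{(0)}=\log Y\,\frac{dX}X,\qquad
\omega_2^{(0)}=\sum_{a\in S,\ b\in S'}\frac{dz_a\,dz'_b}{(z_a-z'_b)^2}-(s-1)\frac{dX\,dX'}{(X-X')^2}.
\]
Here the two points lie on the sheets $S$ and $S'$ over $X$ and $X'$. Let $\bar\omega_2^{(0)}=\omega_2^{(0)}-dX\,dX'/(X-X')^2$, and let $\bar\omega_n^{(g)}=\omega_n^{(g)}$ in all other cases.

The partition function of the link is $Z(p^{(1)}+\dots+p^{(c)})$. So its connected correlators are the $\bar\omega_n^{(g)}$, whichever components are assigned to the arguments. In the annulus differential of the link, the term $dX\,dX'/(X-X')^2$ is added only when the two arguments belong to the same component. Its bi-residue along $X=X'$ is then the Cartan form~\eqref{eq:form}.

Let $C^\circ$ consist of $o$ and the points of $C$ with $X\in\C^*\setminus\Br$. For points $P_1,\dots,P_d$ of the universal cover of $C^\circ$, with a fixed lift of $o$, define
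\begin{equation}\label{eq:PsiTR}
\Psi^{\mathsf{TR}}=\prod_{i<i',\ i\sim i'}(X_i-X_{i'})\cdot
\exp\bigg(\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}
\sum_{i_1,\dots,i_n\in I}\int_o^{P_{i_1}}\!\!\cdots\int_o^{P_{i_n}}\bar\omega_n^{(g)}\bigg).
\end{equation}
Its expansion at $(o,\dots,o)$ is $\Psi$, by the definition of the correlators. The annulus term is given by
\begin{equation}\label{eq:annulus}
\exp\int_o^P\!\!\int_o^{P'}\bar\omega_2^{(0)}
=\frac{\prod_{a\in S,\,b\in S'}(z_a-z'_b)}{(X-X')^s\,(YY')^{rs}}.
\end{equation}
Indeed, the logarithms of the two sides have the same mixed derivative, and the right-hand side equals $1$ when $P$ or $P'$ is $o$, because $\prod_{a\in S}z_a=(-1)^{s-1}XY^r$. On the diagonal $P=P'$ this function is holomorphic and has no zeros.

\subsection{Solutions on all components}

If $\pi$ has a block with more than one element, then the $X_i$ are not coordinates on $\LL_\pi$, and we have to change the polarization. Choose an element $b$ in each block $B$. Introduce one variable $x_B$ for each block, and one variable $y_i$ for each $i\in B\setminus\{b\}$. Let $W$ act by
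\begin{equation}\label{eq:polar}
X_b=e^{x_B},\qquad Y_B=e^{\hbar\partial/\partial x_B},\qquad
X_iX_b^{-1}=e^{-\hbar\partial/\partial y_i},\qquad Y_i=e^{y_i}.
\end{equation}
A \emph{WKB solution on $\LL_\pi$} is a formal expression
\begin{equation}\label{eq:WKB}
\exp\Big(\frac1\hbar\sum_B\varphi_B(x_B)\Big)\sum_{k\geq0}\hbar^ka_k(x,y),\qquad a_0\not\equiv0,
\end{equation}
that is annihilated by $\mathcal I$. Here the $a_k$ are holomorphic on a common domain, and $\exp\varphi_B'$ is a branch of the expression for $Y_B$ in~\eqref{eq:L}. Quantizing all components of the augmentation variety of a link is the aim of the D-model proposed in~\cite{AENV}.

\begin{theorem}\label{thm:TR}
For every torus link and every $\mathbf d$, the following hold.
\begin{enumerate}
\item The annihilator in $W$ of every branch of $\Psi^{\mathsf{TR}}$ is the recursion ideal $\mathcal I$.
\item Every irreducible component of the augmentation variety carries a WKB solution. It is obtained from $\Psi^{\mathsf{TR}}$ by the iterated residue~\eqref{eq:transform}, so it is computed to all orders by topological recursion on $C$.
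\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $P\in W$, the ratio $P\Psi^{\mathsf{TR}}/\Psi^{\mathsf{TR}}$ is a power series in $\hbar$. Its coefficients are meromorphic on the $d$-th power of the universal cover of $C^\circ$, which is connected because $F$ is irreducible. They vanish on an open set if and only if their expansions at $(o,\dots,o)$ vanish, that is, if and only if $P\Psi=0$.

(2) By Theorem~\ref{thm:Aug}, the component is some $\LL_\pi$. By Proposition~\ref{prop:roots} and Lemma~\ref{lem:res}, for each block there are sheets $S_i$ with $\sum_{i\in B}1_{S_i}=m_B$, and an ordering $\sigma_B$ ending at $b$, such that $\rho_{\sigma_B}(gf_B)\neq0$ for some polynomial $g$.

Choose distinct values $X_B\in\C^*\setminus\Br$. For $i\in B$, let $P_i$ vary near a lift of the point over $X_B$ on the sheet $S_i$, with local coordinate $x_i=\log X_i$. We use the same branch of the logarithm within each block. The stable differentials are regular near these points. So~\eqref{eq:form} and~\eqref{eq:annulus} give
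\[
\Psi^{\mathsf{TR}}=\prod_Bf_B(x)\cdot\exp\Big(\frac1\hbar\sum_i\varphi_i(x_i)\Big)\sum_{k\geq0}\hbar^k\psi_k(x),
\]
where $\exp\varphi_i'=c_{S_i}$, the $\psi_k$ are holomorphic, and $\psi_0$ has no zeros.

Substitute $x_i=x_B+\hbar u_i$ for $i\in B$, with $u_b=0$, and put $\varphi_B=\sum_{i\in B}\varphi_i$. The $f_B$ are homogeneous and translation invariant. So, up to a power of $\hbar$, the result is
\[
\exp\Big(\frac1\hbar\sum_B\varphi_B(x_B)\Big)\,
\prod_B\Big(f_B(u)\,e^{\sum_{i\in B}\varphi_i'(x_B)u_i}\Big)\,
\big(\psi_0|_{x_i=x_B}+O(\hbar)\big),
\]
where each coefficient of the last factor is a polynomial in the $u_i$. Define, order by order in $\hbar$,
\begin{equation}\label{eq:transform}
\Psi_\pi=\oint\Psi^{\mathsf{TR}}\prod_B\prod_{i\in B\setminus\{b\}}e^{-y_iu_i}\frac{du_i}{2\pi\sqrt{-1}}.
\end{equation}
For $\sigma_B=(i_1,\dots,i_k)$, the contour is a product of circles with $|u_{i_1}|\gg\dots\gg|u_{i_{k-1}}|\gg1$.

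A given $P\in W$ involves finitely many integer shifts of the $u_i$. When the radii are large, these shifts move the contour without crossing any pole. The operator $Y_B$ shifts $x_B$ by $\hbar$ and fixes the $u_i$. For $i\neq b$, the operator $Y_i$ shifts $u_i$ by $1$, and $X_iX_b^{-1}=e^{\hbar u_i}$. So the transform~\eqref{eq:transform} turns the action of $W$ into~\eqref{eq:polar}. By~(1), $\Psi_\pi$ is annihilated by $\mathcal I$.

Up to a power of $\hbar$, the expression $\Psi_\pi$ has the form~\eqref{eq:WKB}, with $\exp\varphi_B'=\prod_{i\in B}c_{S_i}$ and
\[
a_0=\psi_0|_{x_i=x_B}\prod_B\rho_{\sigma_B}\Big(f_B(u)\,e^{\sum_{i\in B\setminus\{b\}}(\varphi_i'(x_B)-y_i)u_i}\Big).
\]
The factor for $B$ is a polynomial in the differences $\varphi_i'-y_i$. Up to factorials, its coefficients are the numbers $\rho_{\sigma_B}(gf_B)$, where $g$ runs through the monomials. These are not all zero, so $a_0\not\equiv0$.
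\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:Ch}]
Apply $P\in\mathcal I$ to a WKB solution on $\LL_\pi$. The leading coefficient of the result is $a_0$ times the value of $P|_{\hbar=0}$ at the point
\[
X_i=e^{x_B}\ \ (i\in B),\qquad Y_B=e^{\varphi_B'(x_B)},\qquad Y_i=e^{y_i}\ \ (i\in B\setminus\{b\}).
\]
These points form a $d$-dimensional family in the irreducible variety $\LL_\pi$. So $P|_{\hbar=0}$ vanishes on $\LL_\pi$. Thus $\LL\subset\Ch$.
\end{proof}

\begin{thebibliography}{AMMM13}

\bibitem[AENV13]{AENV} M.~Aganagic, T.~Ekholm, L.~Ng, C.~Vafa, \emph{Topological strings, D-model, and knot contact homology}, arXiv:1304.5778.

\bibitem[AV12]{AV} M.~Aganagic, C.~Vafa, \emph{Large $N$ duality, mirror symmetry, and a $Q$-deformed $A$-polynomial for knots}, arXiv:1204.4709.

\bibitem[AMMM13]{AMMM} S.~Arthamonov, A.~Mironov, A.~Morozov, And.~Morozov, \emph{Link polynomial calculus and the AENV conjecture}, arXiv:1309.7984.

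\bibitem[BGK79]{BGK} H.~Bart, I.~Gohberg, M.~A.~Kaashoek, \emph{Minimal factorization of matrix and operator functions}, Birkh\"auser, 1979.

\bibitem[BEY16]{BEY} Yu.~Berest, A.~Eshmatov, W.-K.~Yeung, \emph{Perverse sheaves and knot contact homology}, arXiv:1610.02438.

\bibitem[Bor86]{Bor} R.~Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Natl. Acad. Sci. USA 83 (1986), 3068--3071.

\bibitem[BEM11]{BEM} A.~Brini, B.~Eynard, M.~Mari\~no, \emph{Torus knots and mirror symmetry}, arXiv:1105.2012.

\bibitem[BV99]{BV} M.~Brion, M.~Vergne, \emph{Arrangement of hyperplanes I. Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ec. Norm. Sup\'er. 32 (1999), 715--741.

\bibitem[Cor13]{Cor} C.~Cornwell, \emph{Knot contact homology and representations of knot groups}, arXiv:1303.4943.

\bibitem[CB04]{CB} W.~Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES 100 (2004), 171--207, arXiv:math/0307246.

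\bibitem[DPSS17]{DPSS} P.~Dunin-Barkowski, A.~Popolitov, S.~Shadrin, A.~Sleptsov, \emph{Combinatorial structure of colored HOMFLY-PT polynomials for torus knots}, arXiv:1712.08614.

\bibitem[EENS11]{EENS} T.~Ekholm, J.~Etnyre, L.~Ng, M.~Sullivan, \emph{Knot contact homology}, arXiv:1109.1542; \emph{Filtrations on the knot contact homology of transverse knots}, arXiv:1010.0450.

\bibitem[EN18]{EN} T.~Ekholm, L.~Ng, \emph{Higher genus knot contact homology and recursion for colored HOMFLY-PT polynomials}, arXiv:1803.04011.

\bibitem[Gab81]{Gab} O.~Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. 103 (1981), 445--468.

\bibitem[GKS25]{GKS} D.~Gaiotto, S.~R.~Kannagi, S.~Sanjurjo, \emph{D-branes and the planar limit of Chern--Simons theory I: Link invariants}, arXiv:2506.03246.

\bibitem[GLL18]{GLL} S.~Garoufalidis, A.~Lauda, T.~T.~Q.~L\^e, \emph{The colored HOMFLYPT function is $q$-holonomic}, Duke Math. J. 167 (2018), 397--447.

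\bibitem[GJKS14]{GJKS} J.~Gu, H.~Jockers, A.~Klemm, M.~Soroush, \emph{Knot invariants from topological recursion on augmentation varieties}, arXiv:1401.5095.

\bibitem[HS26]{HS} A.~Hock, S.~Shadrin, \emph{Augmentation curve for torus knots}, arXiv:2610.21585.

\bibitem[Kac90]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Kac98]{KacV} V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., American Mathematical Society, 1998.

\bibitem[Ng12]{Ng} L.~Ng, \emph{A topological introduction to knot contact homology}, arXiv:1210.4803.

\bibitem[WZ26]{WZ} B.~Webster, M.~Zaimi, \emph{Knot contact homology as a planar limit of Chern--Simons theory}, arXiv:2602.12404.

\end{thebibliography}

\end{document}
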